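\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Linearization of quasilinear parabolic problems]
{On the Hartman--Grobman theorem for quasilinear parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hartman--Grobman theorem fails for the semiflows of quasilinear parabolic problems, even for a cubic equation with backward uniqueness. For second order equations, a conjugacy which is uniformly continuous together with its inverse has to preserve the constant in Weyl's law. In contrast, near a normally hyperbolic equilibrium each time-$\tau$ map can be linearized if and only if it is locally injective.
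\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Hartman and Grobman, a flow near a hyperbolic equilibrium differs from its linearization only by a homeomorphic change of variables. This remains true for invertible systems in Banach spaces \cite{Pa68,Pu69,HP16} and near normally hyperbolic manifolds \cite{PuS70}. Parabolic equations are harder, as their solution operators are not onto. Conjugacies were constructed by Lu \cite{Lu91} and Bates and Lu \cite{BL94} in one space dimension, by means of spectral gaps, and recently by Liu, Lu and Shi \cite{LLS26} for the Navier--Stokes equations on the three-dimensional torus. The last paper also describes results of its authors for reaction-diffusion equations in any dimension. All of these parabolic equations are semilinear.

Here we treat the quasilinear case, in the framework of Pr\"uss, Simonett and Wilke \cite{PSW13} with compactness and reflexivity added. Let $X_0$ be an infinite-dimensional real reflexive Banach space, and let $X_1$ be a Banach space which is densely and compactly embedded in $X_0$. We fix $p\in(1,\infty)$, put $X_\gamma=(X_0,X_1)_{1-1/p,p}$, and write $|\cdot|_j$ for the norm of $X_j$. The problem under study is
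\begin{equation}\label{eq}
\dot u+A(u)u=F(u),\quad t>0,\qquad u(0)=u_0,
\end{equation}
where, for some open set $V\subset X_\gamma$,
\begin{equation}\label{AF}
\begin{aligned}
&(A,F)\in C^1(V,\cB(X_1,X_0)\times X_0),\\
&A(u)\text{ has maximal $L_p$-regularity for each }u\in V.
\end{aligned}
\end{equation}
It generates a local semiflow $S(t)$ in $V$; see \cite{KPW10,PS16}. In Sections 3 and 4 we also require that
\begin{equation}\label{sub}
u_n\wto u\ \text{ in a closed ball contained in }V\quad\Longrightarrow\quad A(u_n)\to A(u).
\end{equation}
This holds in the usual applications, where $A$ is continuous with respect to the norm of a space in which $X_\gamma$ embeds compactly.

The linearization at an equilibrium $u_*$ is $A_0=A(u_*)+[A'(u_*)\,\cdot\,]u_*-F'(u_*)$. We say that $u_*$ is {\bf normally hyperbolic} if
\begin{itemize}
\item the equilibria near $u_*$ form a $C^1$-manifold in $X_1$, of dimension $m\ge0$, whose tangent space at $u_*$ is $N(A_0)$;
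\item $X_0=N(A_0)\oplus R(A_0)$, and $\sigma(A_0)\cap i\R\subset\{0\}$.
\end{itemize}
Hyperbolic and normally stable equilibria are included. Near such a point, solutions which stay close to the equilibria converge \cite{PSZ09}, and the stable and unstable manifolds are foliated by invariant fibers \cite{PSW13}. This is just the picture that a conjugacy between $S(t)$ and $e^{-tA_0}$ would produce, and it is natural to ask whether there is one. Backward uniqueness is clearly necessary. We prove the following.
\begin{itemize}
\item[(i)] A conjugacy need not exist. There is none for $\dot u+(1+|u|_0^2)A_0u=0$ if $A_0$ is positive, self-adjoint and has sufficiently large spectral gaps (Theorem \ref{counter}). Thus gaps, which help in the semilinear theory, are an obstruction here.
\item[(ii)] The exponent and the constant in Weyl's law for $A(u)$ are invariant under conjugacies which are uniformly continuous in both directions (Theorem \ref{widths}). Hence a second order equation with diffusion matrix $a$ admits such a linearization only if $\int(\det a(x,u,\nabla u))^{-1/2}dx$ is independent of $u$ near $u_*$ (Theorem \ref{pde}). This rules out, for instance, the mean curvature flow of graphs and $u_t=(1+u)\Delta u$.
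\item[(iii)] For each $\tau>0$, backward uniqueness is necessary and sufficient for $S(\tau)$ to be conjugate to $e^{-\tau A_0}$ near a normally hyperbolic equilibrium. The conjugacy can be taken uniformly continuous in both directions (Theorem \ref{timetau}). This applies to all the examples just named.
\end{itemize}
Uniform continuity is part of the classical theorem: it is automatic in finite dimensions, and the conjugacy of \cite{HP16} is even H\"older continuous. We do not decide whether the differential equations in (ii) possess a merely continuous linearization. The gap condition in (i) is never met by an operator which obeys Weyl's law.

The proofs of (i) and (ii) adapt two ideas from the nonlinear geometry of Banach spaces, the method of approximate midpoints and Gorelik's principle; see \cite{Go94} and \cite[Chapter 10]{BL00}. The proof of (iii) rests on Klee's device for extending homeomorphisms between compact sets \cite{Kl55}, with control of the displacement in the spirit of \cite{AC71}. Partial linearizations of noninvertible maps were obtained earlier in \cite{AG94}.

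\section{Preliminaries and the short-time asymptotics}
(a) As $X_1$ is isomorphic to $X_0$, the space $X_\gamma$ is reflexive and separable, and the embeddings $X_1\hookrightarrow X_\gamma\hookrightarrow X_0$ are compact. A bounded sequence in $X_\gamma$ therefore converges weakly if and only if it converges in $X_0$. A map is called {\bf completely continuous} if it takes weakly convergent sequences to norm convergent ones. On a closed ball such a map is uniformly continuous.

Let $\EE_0(a)=L_p((0,a);X_0)$ and $\EE_1(a)=H^1_p((0,a);X_0)\cap L_p((0,a);X_1)$. For $u\in V$, maximal regularity yields a constant $C$, independent of $a\in(0,1]$, with
\begin{equation}\label{MR}
\|z\|_{\EE_1(a)}+\sup_{t\le a}|z(t)|_\gamma\le C\|\dot z+A(u)z\|_{\EE_0(a)}
\quad\text{if }z(0)=0.
\end{equation}
Let $B'\subset V$ be a closed ball on which $A$ and $F$ are bounded. By the local theory for \eqref{eq} there are a concentric closed ball $B$ and a time $t_0>0$ such that the solutions starting in $B$ exist on $[0,t_0]$, remain in $B'$, and are bounded in $\EE_1(t_0)$. We call such a ball $B$ {\bf admissible}. If its center is an equilibrium, $t_0$ can be prescribed.

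\smallskip\noindent
(b) {\it For $0<t\le t_0$ the map $S(t)$ is completely continuous on $B$.} To see this, let $u_n\wto u$ in $B$ and put $v_n=S(\cdot)u_n$. Along a subsequence, $v_n\wto v$ in $\EE_1(t_0)$, and by the Aubin--Lions lemma $v_n(s)\to v(s)$ in $X_\gamma$ for almost all $s$. Dominated convergence and H\"older's inequality show that $(A(v_n)-A(v))v_n$ and $F(v_n)-F(v)$ tend to zero in $L_1((0,t_0);X_0)$. Moreover $A(v)v_n\wto A(v)v$ in $\EE_0(t_0)$ and $v(0)=u$. Thus $v=S(\cdot)u$. Choosing $s<t$ with $v_n(s)\to v(s)$, we get $v_n(t)\to v(t)$ from the continuity of the semiflow. The limit does not depend on the subsequence, and the claim follows.

\smallskip\noindent
(c) We use the standard norm of $X_\gamma$,
$$|x|_\gamma^p=\int_0^\infty K(r,x)^p\,r^{-p}\,dr,\qquad K(r,x)=\inf_{x=x_0+x_1}\big(|x_0|_0+r|x_1|_1\big).$$
It has the property that
\begin{equation}\label{split}
|x+w_n|_\gamma^p=|x|_\gamma^p+|w_n|_\gamma^p+o(1)\quad\text{whenever }w_n\wto0.
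\end{equation}
Indeed, the contribution of $x$ to the integral over $(0,\delta)$ is small with $\delta$. For fixed $\delta$, the contribution of $w_n$ to the integral over $(\delta,\infty)$ tends to zero, because $K(r,w_n)\le|w_n|_0$. The triangle inequality on each of the two intervals gives \eqref{split}.

\smallskip\noindent
(d) Assume \eqref{sub}, and let $B$ be an admissible ball with center $u$. If $u+w_n\in B$, $w_n\wto0$ and $t_n\to0+$, then $S(t_n)(u+w_n)\wto u$ and
\begin{equation}\label{freeze}
S(t_n)(u+w_n)=u+e^{-t_nA(u)}w_n+o(1)\quad\text{in }X_\gamma.
\end{equation}
For the proof put $v_n=S(\cdot)(u+w_n)$. Since $|v_n(t)-u|_0\le|w_n|_0+Ct^{1-1/p}$, we have $v_n(s_n)\wto u$ for any choice of $s_n\le t_n$. Hence $A(v_n(t))\to A(u)$, uniformly for $t\le t_n$. The function $z_n(t)=v_n(t)-e^{-tA(u)}(u+w_n)$ vanishes at $0$ and solves
$$\dot z_n+A(u)z_n=F(v_n)-\big(A(v_n)-A(u)\big)v_n .$$
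The right-hand side tends to zero in $\EE_0(t_n)$, so $z_n(t_n)\to0$ by \eqref{MR}. As $e^{-t_nA(u)}u\to u$, this proves \eqref{freeze}.

\smallskip\noindent
(e) Consider a second problem of the form \eqref{eq}, with the same $p$, whose data are marked by a tilde. A homeomorphism $h:U\to\tilde U$ between nonempty open subsets of $V$ and $\tilde V$ is a {\bf conjugacy} if
$$h(S(t)u)=\tilde S(t)h(u)\quad\text{whenever }S(s)u\in U\text{ for }0\le s\le t.$$
Then $h^{-1}$ is a conjugacy as well, since the solution $h^{-1}(\tilde S(s)v)$ can be continued as long as $\tilde S(s)v\in\tilde U$. The linearized equation is such a second problem, with $\tilde A\equiv A(u_*)$ and $\tilde F=A(u_*)-A_0\in\cB(X_\gamma,X_0)$.

{\it Every conjugacy is weakly continuous on small balls.} In fact, let $B$ be an admissible ball with $B'\subset U$ such that $h(B)$ lies in an admissible ball. If $u_n\wto u$ in $B$ and $v$ is a weak limit point of $h(u_n)$, then (b) gives $\tilde S(t)v=h(S(t)u)$ for small $t>0$. Letting $t\to0$ we find $v=h(u)$.

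\section{The obstruction to linearization}
The mechanism is the following. By \eqref{freeze}, a perturbation of very high frequency decays at the rate prescribed by the frozen operator $A(u)$. By \eqref{split}, the $p$-th powers of the norms of such perturbations add up when their frequencies are far apart. A homeomorphism has to preserve the convergence of the resulting series. It should therefore be unable, at least at some points, to turn a small perturbation into a much larger one. Our first theorem makes this precise. It assumes nothing about $h$ beyond continuity in both directions.

\begin{theorem}\label{rigid}
Let two problems satisfy \eqref{AF} and \eqref{sub}, and let $h:U\to\tilde U$ be a conjugacy between them. Then there is a dense set $U_0\subset U$ with the following property. For $u\in U_0$ and $v=h(u)$ there are $M,\rho>0$ such that, whenever
$$t_n\to0+,\qquad w_n\wto0,\qquad |w_n|_\gamma\le\rho,$$
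the vectors $\tilde w_n=h(u+w_n)-v$ satisfy
\begin{itemize}
\item[(i)] $\limsup_n|e^{-t_n\tilde A(v)}\tilde w_n|_\gamma\le M\limsup_n|e^{-t_nA(u)}w_n|_\gamma$;
\item[(ii)] if $e^{-t_n\tilde A(v)}\tilde w_n\to0$, then $e^{-t_nA(u)}w_n\to0$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $u_0\in U$. Take $r>0$ so small that $h$ is bounded and weakly continuous on the closed ball $B\subset U$ with center $u_0$ and radius $r$. Choose $M$ such that
$$M^pr^p>r+\sup_{u\in B}|h(u)-h(u_0)|_\gamma^p,$$
and define
$$\Phi(u)=M^p|u-u_0|_\gamma^p-|h(u)-h(u_0)|_\gamma^p,\qquad u\in B.$$
We apply Stegall's variational principle \cite{St78}: a lower semicontinuous function which is bounded below on a closed ball of a reflexive space attains its minimum after the addition of a suitable linear functional of arbitrarily small norm. Let $\Phi+x^*$, with $|x^*|\le1$, be minimal at $u\in B$. Comparison with $u_0$ gives $\Phi(u)\le r$, so $u$ is an interior point of $B$ by the choice of $M$.

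If $u_n\wto u$ in $B$, then $h(u_n)\wto h(u)$. Using \eqref{split} in both spaces we obtain
\begin{equation}\label{lip}
0\le\Phi(u_n)-\Phi(u)+x^*(u_n-u)=M^p|u_n-u|_\gamma^p-|h(u_n)-h(u)|_\gamma^p+o(1).
\end{equation}
As $u_0$ and $r$ were arbitrary, the points $u$ obtained in this way form a dense set $U_0$.

Now let $\rho$ be so small that $\bar B(u,\rho)$ is admissible, that the solutions starting there remain in $B$ for a common short time, and that $h(\bar B(u,\rho))$ lies in an admissible ball with center $v$. Put $u_n=S(t_n)(u+w_n)$. For large $n$ we have $u_n\in B$ and $h(u_n)=\tilde S(t_n)(v+\tilde w_n)$. Moreover $u_n\wto u$ and $\tilde w_n\wto0$. Applying \eqref{freeze} to both problems yields
$$u_n-u=e^{-t_nA(u)}w_n+o(1),\qquad h(u_n)-v=e^{-t_n\tilde A(v)}\tilde w_n+o(1).$$
Assertion (i) now follows from \eqref{lip}, and (ii) from the continuity of $h^{-1}$.
\end{proof}

Roughly speaking, (i) says that $h$ cannot lower a frequency, while (ii) says that it can raise a frequency only by a bounded factor. A large gap in the spectrum makes these two demands incompatible.

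\begin{theorem}\label{counter}
Let $A_0$ be a positive self-adjoint operator with compact inverse in a Hilbert space $X_0$, and suppose that its eigenvalues $\lambda_1\le\lambda_2\le\cdots$ satisfy $\limsup_k\lambda_{k+1}/\lambda_k=\infty$. Let $X_1=D(A_0)$ and $p=2$. Then the problem
\begin{equation}\label{kirch}
\dot u+(1+|u|_0^2)A_0u=0
\end{equation}
satisfies \eqref{AF} and \eqref{sub}, and $0$ is a hyperbolic equilibrium with linearization $A_0$. The semiflow of \eqref{kirch} is injective, but it is not conjugate to $e^{-tA_0}$ on any pair of nonempty open subsets of $X_\gamma$.
\end{theorem}
\begin{proof}
The hypotheses are immediate. The solutions of \eqref{kirch} are those of the linear equation in a new time scale. Two solutions which meet therefore lie on one linear orbit, which they traverse with the same speed, and injectivity follows.

Suppose $h$ is a conjugacy. Pick $u\in U_0\setminus\{0\}$, so that $A(u)=aA_0$ with $a>1$. Theorem \ref{rigid} persists, with other constants, for the equivalent norm $|x|=|A_0^{1/2}x|_0$ of $X_\gamma$. Choose $\mu_n=\lambda_{k_n}$ with $\lambda_{k_n+1}/\mu_n\to\infty$. Let $w_n$ be an eigenvector for $\mu_n$ with $|w_n|=\rho$, and let $P_n$ be the spectral projection of $A_0$ for $(0,\mu_n]$. For fixed $s>0$ and $t_n=s/\mu_n$, assertion (i) gives
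$$\limsup_n|P_n\tilde w_n|\le e^s\limsup_n|e^{-t_nA_0}\tilde w_n|\le M\rho\,e^{-(a-1)s}.$$
Since $s$ is arbitrary, $P_n\tilde w_n\to0$. Now take $s=1$. Then
$$|e^{-t_nA_0}\tilde w_n|\le|P_n\tilde w_n|+e^{-\lambda_{k_n+1}/\mu_n}|\tilde w_n|\to0,$$
whereas $|e^{-t_nA(u)}w_n|=e^{-a}\rho$ for all $n$. This contradicts (ii).
\end{proof}

\section{The invariance of the Weyl constant}
For a differential operator every large frequency is close to an eigenvalue, and the last argument breaks down. Instead, we count modes. The decay rates up to $\lambda$ account for about $W\lambda^\kappa$ dimensions, and a map which does not lower frequencies should not be able to increase $W$. Uniform continuity is what allows us to carry out this count.

For an operator $T$ on $X_\gamma$, the Gelfand and Bernstein numbers are
$$c_j(T)=\inf_{\codim F<j}\ \sup_{w\in F,\,|w|_\gamma=1}|Tw|_\gamma,\qquad
b_j(T)=\sup_{\dim E=j}\ \inf_{y\in E,\,|y|_\gamma=1}|Ty|_\gamma,$$
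where $E$ and $F$ are closed subspaces. For a compact operator on a Hilbert space both are the singular values. We say that $A$ has {\bf Weyl type} $(\kappa,W)\in(0,\infty)^2$ if for every $\eta\in(0,1)$, all large $s$, and all $t>0$ which are small in terms of $\eta$ and $s$,
\begin{equation}\label{weyl}
\begin{aligned}
c_j(e^{-tA})&\le e^{-s}&&\text{for } j\ge(1+\eta)W(s/t)^\kappa,\\
b_j(e^{-tA})&\ge e^{-s}&&\text{for } j\le(1-\eta)W(s/t)^\kappa.
\end{aligned}
\end{equation}
This notion is unaffected by passing to an equivalent norm.

\begin{theorem}\label{widths}
In the situation of Theorem \ref{rigid}, suppose that $h^{-1}$ is uniformly continuous. Let $u\in U_0$ and $v=h(u)$. Then
\begin{itemize}
\item[(i)] there is a constant $C$ such that for all $t_n\to0+$ and all positive integers $j_n,m_n$ with $m_n\to\infty$,
$$\limsup_n\, b_{j_n+m_n}(e^{-t_n\tilde A(v)})\le C\limsup_n\, c_{j_n}(e^{-t_nA(u)});$$
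\item[(ii)] if $A(u)$ and $\tilde A(v)$ have Weyl types $(\kappa,W)$ and $(\tilde\kappa,\tilde W)$, then $\tilde\kappa\le\kappa$, and $\tilde\kappa=\kappa$ implies $\tilde W\le W$.
\end{itemize}
\end{theorem}
\begin{proof}
After decreasing $\rho$ we can fix $\varepsilon>0$ such that
\begin{equation}\label{uc}
z+y\in\tilde U\quad\text{and}\quad|h^{-1}(z+y)-h^{-1}(z)|_\gamma\le\rho/4
\end{equation}
for all $z\in h(\bar B(u,\rho))$ and $|y|_\gamma\le\varepsilon$. Write $T_n=e^{-t_nA(u)}$ and $\tilde T_n=e^{-t_n\tilde A(v)}$.

Choose a closed subspace of codimension less than $j_n$ on which $T_n$ has norm at most $c_{j_n}(T_n)+1/n$. Let $F_n$ be its intersection with the kernels of the first $m_n$ members of a fixed dense sequence in $X_\gamma^*$. Then $\codim F_n<j_n+m_n$, and every bounded sequence $w_n\in F_n$ converges weakly to zero. Next put $\beta_n=\frac12b_{j_n+m_n}(\tilde T_n)$, which is positive since $\tilde T_n$ is injective. Choose a subspace $E_n$ of dimension $j_n+m_n$ on which $|\tilde T_ny|_\gamma\ge\beta_n|y|_\gamma$. We claim that there is $w_n\in F_n$ with
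\begin{equation}\label{claim}
|w_n|_\gamma\le\rho,\qquad|\tilde T_n(h(u+w_n)-v)|_\gamma\ge\beta_n\varepsilon/3.
\end{equation}
In view of Theorem \ref{rigid}(i), this yields (i) with $C=6M\rho/\varepsilon$.

To prove the claim we drop the index $n$. Let $Q:X_\gamma\to X_\gamma/F$ be the quotient map and $\DD$ the closed ball of radius $\rho/4$ in $X_\gamma/F$. By the Bartle--Graves theorem there is a continuous $\sigma:\DD\to X_\gamma$ with $Q\sigma(x)=x$ and $|\sigma(x)|_\gamma\le\rho/2$. Set
$$f(x)=h(u+\sigma(x))-v,\qquad d(x)=\dist(\tilde Tf(x),\tilde TE).$$
A partition of unity provides a continuous $g:\DD\to E$ with
$$|\tilde Tf(x)-\tilde Tg(x)|_\gamma<d(x)+\beta\varepsilon/3,\qquad x\in\DD.$$
As $\dim\DD<\dim E$, a small perturbation makes $g$ free of zeros. Put $y=\varepsilon g/|g|_\gamma$. Then $|g+y|_\gamma\ge\varepsilon$, and therefore
\begin{equation}\label{away}
|\tilde T(f+y)|_\gamma\ge\max\{d,\ \beta\varepsilon-d-\beta\varepsilon/3\}\ge\beta\varepsilon/3\quad\text{on }\DD.
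\end{equation}
By \eqref{uc} the map $\psi(x)=h^{-1}(v+f(x)+y(x))-u$ satisfies $|\psi-\sigma|_\gamma\le\rho/4$. Hence $x\mapsto x-Q\psi(x)=Q(\sigma(x)-\psi(x))$ maps $\DD$ into itself, and by Brouwer's theorem it has a fixed point $x$. The vector $w=\psi(x)$ lies in $F$, and \eqref{away} shows that it satisfies \eqref{claim}.

If (ii) were false, there would be $\eta\in(0,1)$ such that for each $s>0$
$$(1-\eta)\tilde W\big((1-\eta)s/t\big)^{\tilde\kappa}-(1+\eta)W(s/t)^\kappa\to\infty\quad\text{as }t\to0.$$
Then (i) and \eqref{weyl} would give $e^{-(1-\eta)s}\le Ce^{-s}$ for all large $s$, which is absurd.
\end{proof}

We apply this result to the Dirichlet problem
\begin{equation}\label{second}
u_t=a^{ij}(x,u,\nabla u)\,\partial_i\partial_ju+f(x,u,\nabla u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
Here $\Omega\subset\R^d$ is a bounded smooth domain, $a$ and $f$ are smooth, and $a$ is symmetric and positive definite for the arguments considered. We take $p>d+2$, $X_0=L_p(\Omega)$ and $X_1=\{u\in W^2_p(\Omega):u|_{\partial\Omega}=0\}$. Then $X_\gamma\subset W_p^{2-2/p}(\Omega)$ embeds compactly in $C^1(\bar\Omega)$, and \eqref{AF} and \eqref{sub} hold; see \cite{PS16}. Define
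$$\cV(u)=\int_\Omega\big(\det a(x,u,\nabla u)\big)^{-1/2}\,dx.$$

\begin{theorem}\label{pde}
Let $u_*$ be an equilibrium of \eqref{second}, and let $h:U\to\tilde U$ be a conjugacy between the semiflow of \eqref{second} and $e^{-tA_0}$.
\begin{itemize}
\item[(i)] If $h$ is uniformly continuous, then $\cV\le\cV(u_*)$ on $U$.
\item[(ii)] If $h^{-1}$ is uniformly continuous, then $\cV\ge\cV(u_*)$ on $U$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $a$ be a continuous, symmetric, positive definite matrix function on $\bar\Omega$. We show that $A=-a^{ij}\partial_i\partial_j$ has Weyl type $(d/2,W(a))$, where
$$W(a)=(2\pi)^{-d}\,|B_{\R^d}(0,1)|\int_\Omega(\det a)^{-1/2}dx.$$
Since $\cV$ is continuous, both assertions then follow from Theorem \ref{widths}(ii), applied to $h^{-1}$ and to $h$.

For small $\delta>0$ choose a smooth symmetric $a_\delta$ with $|a-a_\delta|\le\delta$. Let $A_\delta=-\mathrm{div}(a_\delta\nabla\,\cdot\,)$ with Dirichlet conditions. Its eigenvalue counting function satisfies $N_\delta(\lambda)\sim W(a_\delta)\lambda^{d/2}$; see \cite[Section 17.5]{Ho85}. Below, constants $C$ are independent of $\delta$, while constants $C_\delta$ may depend on it. We have
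\begin{equation}\label{pert}
|(A-A_\delta)v|_0\le C\delta|v|_1+C_\delta|v|_0,\qquad v\in X_1.
\end{equation}
The function $z(t)=(e^{-tA_\delta}-e^{-tA})v$ solves $\dot z+Az=(A-A_\delta)e^{-tA_\delta}v$ with $z(0)=0$. By \eqref{MR} and \eqref{pert},
$$\|z\|_{\EE_1(t)}+|z(t)|_\gamma\le C\delta\big(\|z\|_{\EE_1(t)}+|v|_\gamma\big)+C_\delta t^{1/p}|v|_0 .$$
For small $\delta$ it follows that
\begin{equation}\label{close}
\limsup_{t\to0}|e^{-tA}-e^{-tA_\delta}|_{\cB(X_\gamma)}\le C\delta.
\end{equation}

The heat kernel of $A_\delta$ obeys a Gaussian upper bound whose constants depend only on $d$ and the ellipticity bounds \cite{Da89}. Fix an integer $k>d/2$ and put $[\varphi]=\max_{i\le k}\sup_{\lambda>0}|\lambda^i\varphi^{(i)}(\lambda)|$. The spectral multiplier theorem for operators with Gaussian bounds \cite[Theorem 3.1]{DOS02} then gives
$$|\varphi(tA_\delta)v|_0\le C[\varphi]\,|v|_0,\qquad t>0.$$
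Since $\varphi(tA_\delta)$ commutes with $A_\delta$, the elliptic estimate for $A$ and \eqref{pert} imply $|\varphi(tA_\delta)v|_1\le[\varphi](C|v|_1+C_\delta|v|_0)$. For $r\le1/C_\delta$ we deduce
$$K(r,\varphi(tA_\delta)v)\le[\varphi]\big(CK(r,v)+rC_\delta|v|_0\big),$$
while for larger $r$ the left-hand side is at most $C[\varphi]|v|_0$. Integration yields
\begin{equation}\label{mult}
|\varphi(tA_\delta)v|_\gamma\le[\varphi]\big(C|v|_\gamma+C_\delta|v|_0\big),\qquad t>0.
\end{equation}

Fix $\eta\in(0,1)$ and a smooth function $\chi$ which equals $1$ on $[0,1]$ and vanishes on $[1+\eta,\infty)$. Put
$$\varphi(\lambda)=e^{-\lambda}\Big(1-\chi\Big(\frac{\lambda}{(1+\eta)s}\Big)\Big),\qquad
\psi(\lambda)=e^{\lambda}\chi\Big(\frac{\lambda}{(1-\eta)s}\Big).$$
For large $s$ we have $[\varphi]\le Cs^ke^{-(1+\eta)s}$ and $[\psi]\le Cs^ke^{(1-\eta^2)s}$. By compactness of $X_\gamma\hookrightarrow X_0$, there is a closed subspace $Z\subset X_\gamma$ of finite codimension, depending on $\delta$ and $s$ but not on $t$, on which $(1+[\psi])C_\delta|v|_0\le\frac12|v|_\gamma$.

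If $v\in Z$ is $L_2$-orthogonal to the eigenfunctions of $A_\delta$ with eigenvalues up to $(1+\eta)^2s/t$, then $e^{-tA_\delta}v=\varphi(tA_\delta)v$. If $v\in Z$ lies in the span of the eigenfunctions with eigenvalues up to $(1-\eta)s/t$, then $v=\psi(tA_\delta)e^{-tA_\delta}v$, and we recall that $|e^{-tA_\delta}v|_0\le|v|_0$. In these two cases \eqref{mult} gives
$$|e^{-tA_\delta}v|_\gamma\le\tfrac12e^{-s}|v|_\gamma\qquad\text{and}\qquad|e^{-tA_\delta}v|_\gamma\ge2e^{-s}|v|_\gamma,$$
respectively, provided $s\ge s_0$ with $s_0$ independent of $\delta$ and $t$.

Given $s\ge s_0$, choose $\delta$ such that $C\delta<\frac12e^{-s}$ in \eqref{close} and $|W(a_\delta)/W(a)-1|<\eta$. For small $t$ we conclude that
$$\begin{aligned}
c_j(e^{-tA})&\le e^{-s}&&\text{for } j>N_\delta((1+\eta)^2s/t)+\codim Z,\\
b_j(e^{-tA})&\ge e^{-s}&&\text{for } j\le N_\delta((1-\eta)s/t)-\codim Z.
\end{aligned}$$
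As $\eta$ was arbitrary, the asymptotics of $N_\delta$ give \eqref{weyl}.
\end{proof}

For the mean curvature flow of graphs we have $a=I-\nabla u\otimes\nabla u/(1+|\nabla u|^2)$ and $f=0$, and $\cV(u)$ is the area of the graph. The linearization at $u_*=0$ is the heat equation, and $\cV(u)>\cV(0)$ for $u\neq0$. So no conjugacy $h$ to the heat equation is uniformly continuous on any nonempty open set. For $u_t=(1+u)\Delta u$ we have $\cV(u)=\int_\Omega(1+u)^{-d/2}dx$, and neither a linearizing map nor its inverse can be uniformly continuous near $0$.

For the heat equation itself there are no further invariants.

\begin{corollary}
Let $\Omega\subset\R^d$ and $\tilde\Omega\subset\R^{\tilde d}$ be bounded smooth domains. The Dirichlet heat semigroups on $L_2(\Omega)$ and $L_2(\tilde\Omega)$ are conjugate near $0$, by a homeomorphism which is uniformly continuous together with its inverse, if and only if $d=\tilde d$ and $|\Omega|=|\tilde\Omega|$.
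\end{corollary}
\begin{proof}
Take $X_0=H^{-1}$, $X_1=H^1_0$ and $p=2$, so that $X_\gamma=L_2$. The singular values of $e^{t\Delta}$ are $e^{-t\lambda_j}$, and necessity follows from Weyl's law and Theorem \ref{widths}(ii).

Conversely, if dimensions and volumes agree, the remainder estimate in Weyl's law \cite[Section 17.5]{Ho85} shows that $q_j=\tilde\lambda_j/\lambda_j$ satisfies $(q_j-1)\log j\to0$. Identify both spaces with $\ell_2$ by means of the eigenfunctions. The map $h(x)_j=\mathrm{sgn}(x_j)|x_j|^{q_j}$ intertwines the semigroups. Distinguishing whether or not $|x_j|\ge j^{-4}$, we find on any ball and for large $j$ that
$$|h(x)_j-x_j|\le\varepsilon_j|x_j|+2j^{-2},\qquad\varepsilon_j\to0.$$
Hence $h-\id$ is completely continuous. The same holds for $h^{-1}$, whose exponents are $1/q_j$.
\end{proof}

\section{The linearization of the time-$\tau$ map}
The obstructions found above involve times $t_n\to0$. Our last main result shows that they disappear once the time step is fixed.

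To describe the approach, suppose that $T=S(\tau)$ is a contraction with derivative $D$. One would like to solve $hT=Dh$ by the iteration $h^{n+1}=Dh^nT^{-1}$. This formula defines $h^{n+1}$ only on the image of a ball under $T$. That image is compact, however, which leaves room to extend $h^{n+1}$ to a homeomorphism of the whole space. If the extension moves points essentially along the segments it is forced to use, then $D$ contracts the increments of $h^n$, and $T$ contracts those of $(h^n)^{-1}$. Center and unstable directions will enter as parameters.

\begin{theorem}\label{timetau}
Assume \eqref{AF}, let $u_*$ be a normally hyperbolic equilibrium of \eqref{eq}, and let $\tau>0$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $S(\tau)$ is injective on a neighborhood of $u_*$;
\item[(ii)] there is a homeomorphism $h$ of $X_\gamma$ with $h(u_*)=0$ such that
$$h(S(\tau)u)=e^{-\tau A_0}h(u)\quad\text{for all $u$ near }u_*.$$
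\end{itemize}
In this case $h$ can be chosen such that $h-\id$ and $h^{-1}-\id$ are completely continuous near $u_*$ and $0$, respectively. In particular, $h$ and $h^{-1}$ are uniformly continuous there.
\end{theorem}

We begin with two lemmas. Let $Y$ be an infinite-dimensional reflexive space, and let $Y_r$ be its closed ball of radius $r$ about $0$. Let $D\in\cB(Y)$ be compact and injective with $|D|\le\theta<1$. The norm $|y|_w=|Dy|$ induces the weak topology on $Y_r$, which thereby becomes a compact metric space.

Let $\Sigma$ be a compact metric space. A map $c$ on $\Sigma\times Y$, or on $\Sigma\times Y_r$, is called completely continuous if $\omega_n\to\omega$ and $y_n\wto y$ imply $c(\omega_n,y_n)\to c(\omega,y)$. We denote by $\cG$ the set of families $(g_\omega)_{\omega\in\Sigma}$ of bijections of $Y$ for which $g_\omega(y)-y$ is bounded and completely continuous on $\Sigma\times Y$. This is a group under composition. Indeed, if $\omega_n\to\omega$ and $z_n\wto z$, then $g_{\omega_n}^{-1}(z_n)$ is bounded and its only weak limit point is $g_\omega^{-1}(z)$.

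\begin{lemma}\label{ext}
Let $\alpha,\alpha':\Sigma\times Y_r\to Y$ be completely continuous and injective in the second variable, with $|\alpha'-\alpha|\le\delta$. For each $\eta>0$ there is $g\in\cG$ such that
\begin{itemize}
\item[(i)] $g_\omega(\alpha(\omega,k))=\alpha'(\omega,k)$ for all $(\omega,k)\in\Sigma\times Y_r$;
\item[(ii)] $|g_\omega(y)-y|\le\delta+\eta$ for all $(\omega,y)\in\Sigma\times Y$;
\item[(iii)] for each $(\omega,y)$, either $|g_\omega(y)-y|\le\eta$, or the segment $[y,g_\omega(y)]$ lies within $|\cdot|_w$-distance $\eta$ of some segment $[\alpha(\omega,k),\alpha'(\omega,k)]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C\subset Y$ be a compact, convex, symmetric set which contains the values of $\alpha$ and $\alpha'$ and all differences of such values. We first construct unit vectors $e_j$, functionals $e_j^*$, and a countable set $\Phi\subset Y^*$ such that
\begin{itemize}
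\item $e_i^*(e_j)=\delta_{ij}$, and $|e_j^*|\le\eta2^{-j}$ on $C$;
\item the members of $\Phi$ vanish on all $e_j$ and have no common zero in $C\setminus\{0\}$.
\end{itemize}
Suppose that $e_j,e_j^*$ are chosen for $j\le n$, that $F_n=\mathrm{span}\{e_1,\dots,e_n\}$ meets $C$ only in $0$, and that $\Phi_n$ is a finite set of functionals vanishing on $F_n$. The common kernel of $\Phi_n$ and $e_1^*,\dots,e_n^*$ is closed and infinite-dimensional. So it contains a unit vector $e_{n+1}$ outside the $\sigma$-compact space $F_n+\mathrm{span}\,C$. Separating $e_{n+1}$ from the closed convex set $F_n+\eta^{-1}2^{n+1}C$ produces $e_{n+1}^*$. The compact set $\{c\in C:|c|\ge1/(n+1)\}$ misses $F_{n+1}$. Hence finitely many functionals vanishing on $F_{n+1}$ have no common zero on it, and we add these to $\Phi_n$ to obtain $\Phi_{n+1}$. Finally, $\Phi=\bigcup_n\Phi_n$.

Define $P=(e_j^*)_j:Y\to\R^\N$ and $Q=(\phi)_{\phi\in\Phi}:Y\to\R^\Phi$. Let $\cK=\prod_j[-\eta2^{-j},\eta2^{-j}]$, and put $Jc=\sum_jc_je_j$ for $c\in2\cK$. Then $PJc=c$, $QJc=0$ and $|Jc|\le2\eta$. Fix an embedding $\iota$ of the compact metric space $(Y_r,|\cdot|_w)$ into $\cK$.

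The map $(\omega,k)\mapsto(\omega,Q\alpha(\omega,k))$ is an embedding of $\Sigma\times Y_r$. By Tietze's theorem there is a continuous $\Gamma:\Sigma\times\R^\Phi\to2\cK$ with
$$\Gamma(\omega,Q\alpha(\omega,k))=\iota(k)-P\alpha(\omega,k).$$
The family $G_\omega(y)=y+J\Gamma(\omega,Qy)$ belongs to $\cG$, as it leaves $Qy$ unchanged. It moves points by at most $2\eta$, and $a(\omega,k)=G_\omega(\alpha(\omega,k))$ satisfies $Pa(\omega,k)=\iota(k)$. Define $G'$ and $a'$ in the same way from $\alpha'$. Then $d=a'-a$ satisfies $Pd=0$ and $|d|\le\delta+4\eta$.

By Dugundji's theorem, $\iota^{-1}$ has a continuous extension $\varrho:\R^\N\to(Y_r,|\cdot|_w)$. Put $k(y)=\varrho(Py)$, and let $I(\omega,y)$ be the segment from $a(\omega,k(y))$ to $a'(\omega,k(y))$. Consider the differential equation
$$\dot y=\max\big\{0,\,1-\eta^{-1}\dist_w(y,I(\omega,y))\big\}\,d(\omega,k(y)).$$
The vector field is tangent to the level sets of $P$. On each of them $k(y)$ is constant, and the field is bounded and Lipschitz. Its time-one map $H_\omega$ is therefore a bijection of $Y$, of the form
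$$H_\omega(y)=y+s(\omega,y)\,d(\omega,k(y)),\qquad0\le s\le1.$$
Continuous dependence for the scalar equation satisfied by $s$ shows that $H\in\cG$. Moreover $H_\omega(a(\omega,k))=a'(\omega,k)$. If $H_\omega(y)\ne y$, then neither $y$ nor $H_\omega(y)$ is stationary, so both lie within $|\cdot|_w$-distance $\eta$ of $I(\omega,y)$. Thus $g=(G')^{-1}HG$ has the required properties with $8\eta$ in place of $\eta$.
\end{proof}

\begin{lemma}\label{iter}
There is $\varepsilon_0=\varepsilon_0(\theta)>0$ with the following property. Let $\vartheta$ be a homeomorphism of $\Sigma$, and let $T:\Sigma\times Y_r\to Y$ be completely continuous. Suppose that each $T_\omega$ is injective, has Lipschitz constant at most $\theta$, and satisfies $|T_\omega(y)-Dy|\le\varepsilon_0r$. Then there is $h\in\cG$ with
$$h_{\vartheta\omega}(T_\omega(y))=Dh_\omega(y),\qquad(\omega,y)\in\Sigma\times Y_{r/2}.$$
\end{lemma}
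\begin{proof}
Fix $q\in(\theta,1)$ and choose $\varepsilon_0$ with $\varepsilon_0\sum_{n\ge0}(3n+4)q^n\le1/2$. Put
$$\delta_n=q^n\varepsilon_0r,\qquad r_0=r,\qquad r_{n+1}=r_n-(3n+4)\delta_n,$$
so that $r_n\ge r/2$. We construct $h^n\in\cG$ such that for $y\in Y_{r_n}$ the segments $I^n(\omega,y)=[h^n_{\vartheta\omega}(T_\omega(y)),Dh^n_\omega(y)]$ satisfy
\begin{equation}\label{ind}
\diam I^n(\omega,y)\le\delta_n,\qquad\diam\,(h^n_{\vartheta\omega})^{-1}\big(I^n(\omega,y)\big)\le(3n+1)\delta_n.
\end{equation}
This holds for $h^0=\id$. Given $h^n$, apply Lemma \ref{ext} to the two endpoints of $I^n$, regarded as functions of $(\vartheta\omega,y)$, and put $h^{n+1}=gh^n$. Then
\begin{equation}\label{step}
h^{n+1}_{\vartheta\omega}(T_\omega(y))=Dh^n_\omega(y),\qquad y\in Y_{r_n}.
\end{equation}
Write $J(\omega,y)=[h^n_\omega(y),h^{n+1}_\omega(y)]$. We claim that for sufficiently small $\eta$
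\begin{equation}\label{two}
\begin{aligned}
\diam J(\omega,y)&\le(q/\theta)\delta_n&&\text{for all }y\in Y,\\
\diam\,(h^n_\omega)^{-1}\big(J(\omega,y)\big)&\le(3n+4)\delta_n&&\text{for }|y|\le r+n.
\end{aligned}
\end{equation}
The first line follows from Lemma \ref{ext}(ii). For the second, note that $c_\omega=(h^n_\omega)^{-1}-\id$ is uniformly continuous from $|\cdot|_w$ to $|\cdot|$ on bounded sets, uniformly in $\omega$. By \eqref{ind}, its oscillation on any segment $I^n(\vartheta^{-1}\omega,y')$ is at most $(3n+2)\delta_n$. By Lemma \ref{ext}(iii), its oscillation on $J(\omega,y)$ is then at most $(3n+2)\delta_n+o(1)$ as $\eta\to0$, uniformly for $|y|\le r+n$. Adding the length of $J(\omega,y)$, which is at most $\delta_n+\eta$, proves the claim.

Now let $y\in Y_{r_{n+1}}$. The set $(h^n_\omega)^{-1}(J(\omega,y))$ contains $y$, so by \eqref{two} it lies in $Y_{r_n}$. Hence \eqref{step} yields
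$$I^{n+1}(\omega,y)=DJ(\omega,y),\qquad
(h^{n+1}_{\vartheta\omega})^{-1}\big(I^{n+1}(\omega,y)\big)=T_\omega\big((h^n_\omega)^{-1}(J(\omega,y))\big).$$
Since $D$ and $T_\omega$ contract by the factor $\theta$, \eqref{two} implies \eqref{ind} for $n+1$.

By the first line of \eqref{two}, $h^n$ converges uniformly to some $h$. In particular, $h^n-\id$ is bounded independently of $n$. Let $z$ range over a bounded set and put $y=(h^{n+1}_\omega)^{-1}(z)$. For large $n$ the second line of \eqref{two} gives
$$|(h^{n+1}_\omega)^{-1}(z)-(h^n_\omega)^{-1}(z)|\le(3n+4)\delta_n.$$
So the inverses converge uniformly on bounded sets, and their limit is inverse to $h$. Thus $h\in\cG$, and we may pass to the limit in \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{timetau}]
The operator $L=e^{-\tau A_0}$ is injective, because the semigroup is analytic. Hence (ii) implies (i).

Assume (i), and translate $u_*$ to $0$. By Section 2(b), $T=S(\tau)$ is completely continuous near $0$. It is also of class $C^1$ with $T'(0)=L$. This follows from the implicit function theorem in $\EE_1(\tau)$, since $A_0$ inherits maximal regularity from $A(u_*)$.

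Let $X^c=N(A_0)$, $X^u$ and $Y$ be the center, unstable and stable subspaces of the compact operator $L$ in $X_\gamma$. The space $E=X^c\oplus X^u$ is finite-dimensional. Put $L_E=L|_E$ and $D=L|_Y$. We choose norms on $E$ and $Y$ with $|D|<|L_E^{-1}|^{-1}$ and $|D|<\theta<1$ for some $\theta$, and use the maximum norm on $X_\gamma=E\times Y$. The Lipschitz constant $\varepsilon$ of $R=T-L$ on the ball of radius $r$ tends to zero with $r$. With $\rho_r$ denoting radial retraction onto the ball of radius $r$, define
$$\hat T(x,y)=L(x,y)+R(\rho_rx,\rho_ry).$$
Then $\hat T-L$ is bounded by $\varepsilon r$ and has Lipschitz constant at most $2\varepsilon$.

For small $\varepsilon$, the theorem on invariant manifolds and foliations for Lipschitz perturbations of linear maps \cite{CHT97} provides the following objects.
\begin{itemize}
\item A map $\sigma:E\to Y$ with $\sigma(0)=0$, whose graph is invariant under $\hat T$ and contains all its fixed points. The induced map $\beta$ on $E$ is a homeomorphism.
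\item A continuous map $\ell:E\times Y\to E$ with $\ell(\xi,\sigma(\xi))=\xi$, such that the leaves $\{(\ell(\xi,y),y):y\in Y\}$, $\xi\in E$, form a partition of $X_\gamma$. The leaf with index $\xi$ is mapped by $\hat T$ into the leaf with index $\beta(\xi)$.
\end{itemize}
Moreover, $\sigma$ and $\ell(\xi,\cdot)$ have Lipschitz constants at most $1/4$. In particular $|\ell(\xi,y)-\xi|\le\frac14(|\xi|+|y|)$. As $\dim E<\infty$, the bijection $\Lambda(\xi,y)=(\ell(\xi,y),y)$ is thus a homeomorphism, and
$$\Lambda^{-1}\hat T\Lambda(\xi,y)=(\beta(\xi),T_\xi(y)).$$

Let $\pi$ be the first component of $\Lambda^{-1}$. The identity $\pi=\beta^{-1}\pi\hat T$ shows that $\pi$ is completely continuous on $E\times Y_r$. So is $\ell$: if $\xi_n\to\xi$ and $y_n\wto y$, then every limit point $x$ of the bounded sequence $\ell(\xi_n,y_n)$ satisfies $\pi(x,y)=\xi$. For $|\xi|\le r/2$ and $y\in Y_r$ we have $|\Lambda(\xi,y)|\le r$, so that $\hat T=T$ at this point. By (i), the maps $T_\xi$ with $|\xi|\le r/2$ are therefore injective on $Y_r$ if $r$ is small. They are jointly completely continuous, have Lipschitz constant at most $|D|+\varepsilon\le\theta$, and satisfy $|T_\xi(y)-Dy|\le\varepsilon r\le\varepsilon_0r$.

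We apply Lemma \ref{iter} with $\Sigma=\{\xi\in E:|\xi|\le r/2\}^\Z$, the shift $\vartheta$, and $T_\omega=T_{\omega_0}$, and denote the resulting family by $(h_\omega)$. The continuous map $\omega(\xi)=(\rho_{r/2}\beta^n(\xi))_{n\in\Z}$ satisfies $\omega(\beta(\xi))=\vartheta\omega(\xi)$. Hence $H(\xi,y)=(\xi,h_{\omega(\xi)}(y))$ is a homeomorphism of $X_\gamma$ with
$$H\Lambda^{-1}T=(\beta\times D)H\Lambda^{-1}\quad\text{near }0.$$
Also $H(0)=0$, since $h_{\omega(0)}(0)$ is a fixed point of $D$.

It remains to treat the finite-dimensional map $\beta$, which differs from $L_E$ by a bounded map with small Lipschitz constant. By the classical reduction principle \cite{KP90}, $\beta$ has a global center manifold. This is a graph over $X^c$ which contains all fixed points, and $\beta$ induces on it a map $\beta_c$ of $X^c$. Furthermore, there is a homeomorphism $\Theta$ of $E$ with $\Theta(0)=0$ and $\Theta\beta=(\beta_c\times L|_{X^u})\Theta$. The equilibria near $0$ are fixed by $\hat T$, so their $X^c$-components are fixed by $\beta_c$. These components fill a neighborhood of $0$ in $X^c$, because the manifold of equilibria is tangent to $X^c$. Consequently $\beta_c=\id=L|_{X^c}$ near $0$, and $h=(\Theta\times\id)H\Lambda^{-1}$ satisfies (ii).

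The last assertion follows from the complete continuity of $\pi$, $\ell$ and $h_\omega^{\pm1}-\id$.
\end{proof}

The homeomorphism $h$ sends the equilibria near $u_*$ into $N(A_0)$, and the local stable and unstable fibers of \cite{PSW13} into translates of $Y$ and $X^u$. Normal hyperbolicity served only to identify $\beta_c$. At an arbitrary equilibrium satisfying (i), the same proof conjugates $S(\tau)$ to the product of its restriction to a center manifold with the hyperbolic part of $e^{-\tau A_0}$.

For analytic equations, condition (i) is automatic.

\begin{corollary}
Suppose that $(A,F)$ in \eqref{AF} is real analytic. Then the conclusions of Theorem \ref{timetau} hold at every normally hyperbolic equilibrium and for every $\tau>0$. In particular, they hold at $u_*=0$ for \eqref{kirch}, for the mean curvature flow of graphs, and for $u_t=(1+u)\Delta u$.
\end{corollary}
\begin{proof}
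The solutions are real analytic in $t>0$; see \cite[Section 5.2]{PS16}. Two solutions which agree at time $\tau$ agree shortly afterwards, hence on $(0,\tau]$, and by continuity at $t=0$.
\end{proof}

\end{document}
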